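\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ep}{\epsilon}
\newcommand{\ndp}{n_{\mathrm{dp}}}
\newcommand{\Cal}{\mathrm{Cal}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{\bf Frequentist Validity of Bayesian Inference for Privatized Data without Asymptotic Normality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the exact posterior distribution given a differentially private release, where the sample size may be known or unknown. For every mechanism whose output can be updated when a record is added, which includes every noisy sum, we show that \emph{posterior contraction implies frequentist calibration}. If the posterior contracts at a rate slightly faster than $n^{-1/4}$, then credible intervals have asymptotically nominal coverage at the fixed true parameter, for all but a vanishing fraction of sample sizes. The bound is non-asymptotic and does not depend on the number of released statistics, on their distribution, or on the form of the noise. In particular, the posterior need not be close to normal. At the parametric rate, only about $\sqrt N$ sample sizes in $[N,2N]$ are exceptional, and randomly discarding a vanishing fraction of the records removes the exceptions. We also show that the posterior gives locally minimax estimates, and that the MLE from identifying noisy sums is consistent. Examples show that updatability is needed, and that the rate $n^{-1/4}$ and the number $\sqrt N$ are sharp up to logarithms.
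\end{abstract}

\section{Introduction}
Differential privacy (DP) \citep{dwork2006} protects individuals by publishing a randomized summary in place of the data. In \emph{bounded DP}, one record may be replaced and the sample size is public. In \emph{unbounded DP}, one record may be added or removed, so the analyst does not know the sample size \citep{kifer2011}. In both settings, the natural basis for inference is the marginal likelihood of the summary, in which the confidential records are integrated out \citep{williams2010}.

There are by now many samplers for the resulting posterior (e.g., \citealp{bernstein2018,ju2022}), but much less is known about whether its credible sets are confidence sets, a concern raised by \citet{cella2026}. \citet{awan2024}, whose paper is our starting point, give asymptotic results for posteriors that condition on the summary falling in a set. They leave open the behavior of the exact posterior, as well as the consistency of the maximum likelihood estimator (MLE). Later results rest on normal approximations. \citet{awan2026} use local limit theorems to justify an approximate sampler, for sums of fixed dimension with a bounded density or a lattice distribution. \citet{asiaee2026} obtain Wald intervals for exponential families with Gaussian noise. The theory of insufficient statistics outside of privacy also relies on normality \citep{lecam1988,clarke1995,frazier2018}.

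This route is narrow. When Laplace noise is as large as the sampling error, the posterior is not asymptotically normal. Nor is there a local limit theorem for an arbitrary collection of statistics, whose number may exceed the sample size. Without normality, coverage is known for enlarged credible sets \citep{kleijn2021} and for models with a group structure \citep{hora1966}.

Our main question is whether the exact posterior is valid in the frequentist sense for a general reason, which does not depend on its shape or on the details of the release. Our contributions are as follows:
\begin{itemize}
\setlength\itemsep{0em}
\item For every \emph{updatable} mechanism and every smooth parametric model, we show that if the posterior contracts, then at most sample sizes the fixed true parameter behaves like a draw from the posterior (Theorem \ref{thm:main}). The bound is uniform over mechanisms, and covers both bounded and unbounded DP.
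\item We deduce coverage of credible intervals and of highest posterior density regions, as well as local minimax optimality.
\item For noisy sums that identify the parameter, we verify contraction and prove that the MLE is consistent. Random thinning then extends the coverage guarantee to every sample size.
\item We give counterexamples showing that each of the main restrictions in Theorem \ref{thm:main} is needed.
\end{itemize}

The proof uses the sample size as a variable. Adding a few artificial records to a release translates the parameter, and it can only destroy information. A bounded monotone measure of information must be nearly constant at most sample sizes. At those sample sizes translation loses nothing, so the experiment behaves like a location model, where Bayesian inference with a flat prior is exact. The closest precedent is the theorem of \citet{lecam1973} that limit experiments are translation invariant at almost every parameter value. Here the parameter is fixed, and no limit is assumed to exist. We borrow the pigeonhole argument on a monotone information quantity from work such as \citet{montanari2008}, and the device of shuffling artificial records into a sample from \citet{axelrod2024}.

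\medskip
\noindent{\bf Organization: }Section \ref{s:prelim} sets up the problem. Section \ref{s:main} gives the calibration theorem and its consequences, and Section \ref{s:sums} applies it to noisy sums. Section \ref{s:sharp} contains the counterexamples, and Section \ref{s:discussion} is a discussion. All proofs are in the appendices.

\section{Preliminaries and problem setup}\label{s:prelim}
\subsection{Differential privacy}
A database is a finite sequence $x=(x_1,\ldots,x_k)$ of records in a measurable space $\mathcal X$. A mechanism $M$ assigns an output distribution to each database. We assume that these have a jointly measurable density $M(s\mid x)$ with respect to one $\sigma$-finite measure. For a distribution $\mu$ on databases, $\mu M$ denotes the distribution of the output.

\begin{defn}[Differential privacy: \citealp{dwork2006}]
$M$ satisfies $(\ep,\delta)$-DP if $M(A\mid x)\le e^\ep M(A\mid x')+\delta$ for all events $A$ and all neighbors $x,x'$. Neighbors differ by the replacement of one record in bounded DP, and by the addition or removal of one record in unbounded DP.
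\end{defn}

Unbounded $(\ep,\delta)$-DP implies bounded $(2\ep,(1+e^\ep)\delta)$-DP.

\subsection{Distances}
Fix an integer $N\ge3$, which sets the scale of the sample size. We write $|\cdot|$ for the maximum norm on vectors. On $\ZZ\times\RR^p$ we integrate with respect to the product of counting and Lebesgue measure, and we put
\[\|(j,z)\|=\max\{|j|/N,|z|\},\qquad U_r=\{u:\|u\|\le r\}.\]
For nonnegative integrable functions $g,h$ with positive integrals, let $\bar g=g/\int g$ and
\[\rho(g,h)=\frac{\int|g-h|}{\int(g\vee h)}\in[0,1].\]
This is a metric \citep{marczewski1958}, and it dominates the total variation distance $\TV(\bar g,\bar h)$ (Lemma \ref{lem:rho}). For random functions $g$ and $h$, we compare their distributions by
\[W(g,h)=\sup_F|\EE F(g)-\EE F(h)|,\]
where $F$ ranges over functionals that are $1$-Lipschitz for $\rho$. We may take $F$ to have values in $[0,1]$. Clearly $W(g,h)\le\EE\rho(g,h)$ for any coupling. Finally, when $g(\gamma)>0$, the function $g$ \emph{as seen from} $\gamma$ is
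\[g^\gamma(u)=g(\gamma+u)/g(\gamma).\]

\subsection{Problem setup}
The records are i.i.d.\ from $P_\theta$, which has density $f_\theta$ with respect to a measure $\nu$, where $\theta\in\Theta\subset\RR^p$. We treat the sample size $k$ as part of the unknown $\gamma=(k,\theta)$. The whole release $s$ has distribution $Q_\gamma=P_\theta^kM$, with density $q_\gamma(s)=\int M(s\mid x)\prod_i f_\theta(x_i)\,d\nu^k(x)$. Given a possibly improper prior density $w$, the exact posterior $\Pi$ has density
\[\pi(\gamma)\propto w(\gamma)\,q_\gamma(s),\]
which we extend by zero to all of $\ZZ\times\RR^p$. We assume that it is almost surely proper. In unbounded DP, $s$ usually contains a noisy count $\ndp$. In bounded DP, $s$ contains the exact count, and the prior on $k$ plays no role.

The true value $\gamma_0=(n,\theta_0)$ is fixed, with $N\le n\le2N$. Let $s\sim Q_{\gamma_0}$, and given $s$ let $\gamma^*=(k^*,\theta^*)\sim\Pi$. We define the \emph{contraction error} and the \emph{calibration error} by
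\[\beta_n(r)=\EE\,\Pi\{\|\gamma-\gamma_0\|>r\},\qquad \Cal_n=W(\pi^{\gamma_0},\pi^{\gamma^*}).\]

\noindent{\bf Problem of Interest: }If $\gamma_0$ were drawn from the prior, it would itself be a posterior draw, and the calibration error would vanish. This is the identity behind simulation-based checks of Bayesian software \citep{cook2006}. We ask when $\Cal_n$ is small although $\gamma_0$ is fixed.

\section{Calibration as the sample size varies}\label{s:main}
\subsection{Contraction implies calibration}
Our conditions are A1--A3 below, in which $\kappa\ge\max\{2,p,\log N\}$ and $\zeta=N^{-10p}$. Only A1 concerns the mechanism.
\begin{itemize}
\setlength\itemsep{0em}
\item A1 (Updatability): $M(\cdot\mid x)$ does not depend on the order of the records. There is a Markov kernel $T$ such that if $s\sim M(\cdot\mid x_1,\ldots,x_k)$ and $s'\sim T(\cdot\mid s,y)$, then $s'\sim M(\cdot\mid x_1,\ldots,x_k,y)$.
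\item A2 (Smooth model): The cube $\Theta_0=\{|\theta-\theta_0|\le1/\kappa\}$ lies in $\Theta$. There is a set $\mathcal X_0$ such that $f_\theta>0$ and $P_\theta(\mathcal X_0^c)\le\zeta$ for all $\theta\in\Theta_0$. For $x\in\mathcal X_0$, the function $\theta\mapsto\log f_\theta(x)$ is $C^2$ on $\Theta_0$, with first and second partial derivatives bounded in absolute value by $\kappa$.
\item A3 (Smooth prior): $\log w$ is finite and $\kappa$-Lipschitz for $\|\cdot\|$ on $\{N/2\le k\le3N\}\times\Theta_0$.
\end{itemize}
A fixed, smoothly parametrized exponential family satisfies A2 with $\kappa=O(\log N)$ at each interior point of its natural parameter space. A3 allows the flat prior on the sample size used by \citet{awan2024}.

We also need a number $\Lambda$, whose reciprocal is the finest accuracy that the release could have. We may always take $\Lambda=\sqrt N$. If $M$ satisfies bounded $(\ep,\zeta)$-DP with $1/N\le\ep\le N^{-1/2}$, we may instead take $\Lambda=N\ep$.

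\begin{example}[Updatable mechanisms]
Let $s=\sum_i t(x_i)+Z$, where $t$ takes values in an abelian group and $Z$ is independent noise whose distribution does not depend on $k$. Then A1 holds with $s'=s+t(y)$. This includes the Laplace, Gaussian, discrete Gaussian and $K$-norm mechanisms, applied to any number of clamped sums or counts, as well as sums computed modulo an integer. The map $t$ may be randomized independently for each record, which covers Poisson subsampling and aggregated local DP reports. Several independently randomized updatable mechanisms are jointly updatable, so we may append $\ndp=k+Z_0$ or the exact count. Both applications in \citet{awan2024} are of this form.
\end{example}

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that the following holds. Assume A1 and A2, and let $r\ge1/\Lambda$ and $0<\tau\le1/2$. There is a set $E$ of integers in $[N,2N]$ such that
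\begin{equation}\label{eq:count}
|E\cap I|\le(\kappa/\tau)^C\left(Nr+r^2\Lambda|I|\right)\quad\text{for every set $I$ of consecutive integers,}
\end{equation}
and such that for every $n\in[N,2N]\setminus E$ and every prior satisfying A3,
\begin{equation}\label{eq:cal}
\Cal_n\le\tau+15\,\beta_n(r).
\end{equation}
\end{thm}

Since $r\le r^2\Lambda$, the fraction of exceptional sample sizes is at most $3(\kappa/\tau)^Cr^2\Lambda$. For a fixed exponential family this tends to zero once $r$ is smaller than $N^{-1/4}$ by a power of $\log N$. Under strong privacy, where $\Lambda=N\ep$, slower rates are allowed. If $r$ is within a power of $\log N$ of $N^{-1/2}$, then $|E|\le\sqrt N(\log N/\tau)^{O(1)}$. The dependence on $\kappa$ is polynomial, so $p$ may also grow as a small power of $N$.

Neither bound refers to the dimension of $s$, to moments or smoothness of the released statistics, or to the noise distribution. The conclusion is not a Bernstein--von Mises theorem in disguise. For example, if Laplace noise of scale $\sqrt N$ is added to a sum of Bernoulli records, the limiting posterior is a normal distribution convolved with a Laplace distribution.

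\subsection{Coverage and efficiency}
The calibration error controls the usual frequentist guarantees.

\begin{cor}\label{cor:coverage}
\begin{enumerate}
\setlength\itemsep{0em}
\item For any nonzero $v\in\RR^p$, the equal-tailed $(1-\alpha)$ credible interval for $v^\top\theta$ covers $v^\top\theta_0$ with probability within $2\sqrt{2\Cal_n}$ of $1-\alpha$.
\item Let $\theta_1,\ldots,\theta_J$ be further independent posterior draws. The distributions of $(\theta_j-\theta_0)_{j\le J}$ and $(\theta_j-\theta^*)_{j\le J}$ are within $J\,\Cal_n$ in total variation.
\item Let $c_\alpha=c_\alpha(s)$ satisfy $\Pi\{\pi\ge c_\alpha\}\ge1-\alpha$, and let $0<y\le1$. The region $\{\gamma:\pi(\gamma)\ge e^{-y}c_\alpha\}$ contains $\gamma_0$ with probability at least $1-\alpha-2\sqrt{5\Cal_n/y}$.
\end{enumerate}
\end{cor}

By part 2, any region computed from posterior draws in a translation equivariant way covers $\theta_0$ about as often as it covers a new posterior draw. When $n$ is public and the prior is flat, the region in part 3 is a likelihood ratio region around the MLE. Its threshold comes from the posterior, in place of the chi-squared table.

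The posterior is also efficient. Fix $x>0$. Among the largest subsets of $\theta_1,\ldots,\theta_J$ that fit in a ball of radius $x$, take the first in a fixed ordering of index sets, and let $\hat\theta_J$ be the center of its bounding box.

\begin{cor}\label{cor:minimax}
In Theorem \ref{thm:main}, let $n\in[N,2N]\setminus E$. For every estimator $\tilde\theta(s)$,
\[P_{\gamma_0}(|\hat\theta_J-\theta_0|>x)\le\sup_{\|\gamma-\gamma_0\|\le(\kappa/\tau)^Cr}P_\gamma(|\tilde\theta-\theta|>x)+(J+1)\{\tau+15\beta_n(r)\}+C\sqrt{p/J}.\]
\end{cor}

\section{Results for noisy sums}\label{s:sums}
We now fix the model, $\theta_0$ and the prior, and let $N\to\infty$. The mechanism may change with $N$. We assume A2 with $\kappa=(\log N)^{O(1)}$, and we take $w(k,\theta)=w_0(\theta)$ for all $k\ge1$, where $w_0$ is a probability density whose logarithm is Lipschitz near $\theta_0$.

\subsection{Posterior contraction and convergence of the MLE}
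Contraction only requires that some small part of the release identifies $\gamma_0$.
\begin{itemize}
\item A4 (Identification): The release contains $s_1=\sum_it(x_i)+Z_1$ and $\ndp=k+Z_0$, where $t:\mathcal X\to[-1,1]^d$ is fixed. The noise is independent of the data, and each of its coordinates satisfies $P(|Z|\ge z)\le2e^{-z/b}$ for some $b=b_N\ge1$. For a constant $c\in(0,1]$, the mean $\mu(\theta)=\EE_\theta t(x_1)$ satisfies $|\mu(\theta)-\mu(\theta_0)|\ge c\min\{|\theta-\theta_0|,1\}$ on $\Theta$.
\end{itemize}
The rest of the release is unrestricted, and both the posterior and the MLE use all of it.

\begin{thm}\label{thm:sums}
Assume A4, let $r_N=A\big(\sqrt{\log N/N}+b\log N/N\big)$ for a large enough constant $A$, and suppose that $r_N\to0$. Uniformly over $n\in[N,2N]$, the following hold.
\begin{enumerate}
\setlength\itemsep{0em}
\item $\beta_n(r_N)\to0$.
\item Suppose also that $\Theta$ is bounded, that $f_\theta(x)$ is continuous in $\theta$, and that for some $C'$ we have $\int\sup_{|\theta'-\theta|\le h}f_{\theta'}\,d\nu\le1+C'h$ for all $\theta\in\Theta$ and $h\le1$. Then any maximizer $\hat\theta$ of $\sum_kq_{k,\theta}(s)$ satisfies $P(|\hat\theta-\theta_0|\le r_N)\to1$.
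\end{enumerate}
\end{thm}

The estimator in part 2 is the unbounded-DP MLE of \citet{awan2024} with a flat prior on the sample size. When $Z_0=0$ it is the bounded-DP MLE. The proof follows the testing and bracketing arguments of \citet{schwartz1965} and \citet{wong1995}.

\subsection{Coverage at every sample size}
The exceptional sample sizes are sparse even in short intervals, so a little randomness in $n$ avoids them.

\begin{cor}\label{cor:sums}
Assume A1 and A4, let $r=\max\{r_N,1/\Lambda\}$, and suppose that $r^2\Lambda(\log N)^D\to0$ for every $D$.
\begin{enumerate}
\setlength\itemsep{0em}
\item There are sets $E_N$ with $|E_N|\le(\log N)^{O(1)}r^2\Lambda N$ such that $\Cal_n\to0$ uniformly over $n\in[N,2N]\setminus E_N$.
\item Let the database have $n_0$ records and put $N=\lceil2n_0/3\rceil$. Suppose that the curator draws $\omega$ uniformly from $(0,r(\log N)^D)$, where $D$ is a large enough constant, discards each record independently with probability $\omega$, and applies $M$ to the $n$ remaining records. Then $\Cal_n\to0$ in probability as $n_0\to\infty$. In particular, the unconditional coverage of credible intervals tends to $1-\alpha$ along the full sequence of sample sizes.
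\end{enumerate}
\end{cor}

Thinning does not weaken the privacy guarantee. It also does not change the analysis, in which $k$ now stands for the number of retained records.

\begin{example}[Laplace mechanism]
Let the sums and the count receive Laplace noise with budgets $\ep_s$ and $\ep_n$, and let $c_0>0$. If both budgets are fixed, then $|E_N|\le\sqrt N(\log N)^{O(1)}$. If $\ep_s$ is fixed, Corollary \ref{cor:sums} applies whenever $\ep_n\ge N^{-3/4+c_0}$, so the error in $\ndp$ may be much larger than $\sqrt N$. If $\ep_s=\ep_n=\ep$ with $N^{-1+c_0}\le\ep\le N^{-1/2}$, the exceptional fraction is at most $(\log N)^{O(1)}/(N\ep)$.
\end{example}

\section{Necessity of the conditions}\label{s:sharp}
In each example below, the count is public, the mechanism satisfies bounded $(O(1),0)$-DP, the prior is flat, and the interval is the equal-tailed 95\% credible interval. We write $Z',Z''$ for independent standard Laplace variables. Derivations are in Appendix \ref{s:examples}.

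\begin{example}[Exceptional sample sizes exist]\label{ex:threshold}
Let the records be Bernoulli$(\theta)$ with $\theta_0=1/2$, let $Y=\sum_ix_i$, and let $c_N=\lfloor3N/4\rfloor$. Release $\min\{Y+Z,c_N\}$ and $Y+\sigma\sqrt NZ'$, where $P(Z=j)\propto e^{-|j|}$ on $\ZZ$ and $\sigma$ is a large constant. This mechanism is updatable, and the posterior contracts at rate $N^{-1/2}\log N$. Yet for large $N$ the coverage is at most $1/2$ whenever $2c_N\le n\le2c_N+\sqrt N$. So the bound $\sqrt N(\log N)^{O(1)}$ on $|E|$ is sharp up to logarithms.
\end{example}

\begin{example}[Updatability is needed]\label{ex:round}
In the same model, let $h=N^{-1/2}\log N$ and release only the rounded noisy mean $\lfloor\{(Y+Z')/k-1/2\}/h+1/100\rfloor$. This mechanism is record-additive in the sense of \citet{ju2022}, and the posterior contracts at rate $h$. The coverage tends to zero uniformly over $n\in[N,2N]$.
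\end{example}

\begin{example}[The rate $N^{-1/4}$ is sharp]\label{ex:rate}
Let each record consist of two independent Bernoulli variables, with means $1/2+\theta_1$ and $1/2+\theta_2+\theta_1^2$, where the true parameter is $(0,0)$. Writing $Y_1,Y_2$ for the two totals, release $Y_1+bZ'$ and $Y_2+Z''$ with $b=N^{3/4}\log N$. This is a noisy sum, and the posterior contracts at rate $N^{-1/4}\log^2N$. The coverage for $\theta_2$ tends to zero uniformly over $n\in[N,2N]$.
\end{example}

\section{Discussion}\label{s:discussion}
We have shown that for updatable mechanisms, the frequentist validity of the exact posterior reduces to its contraction, which can be checked from a few of the released statistics. The result also gives a reason to welcome an uncertain sample size. A bounded-DP mechanism may be tuned to the public $n$, and Example \ref{ex:threshold} shows that tuning can make that particular $n$ exceptional. An unbounded-DP mechanism is fixed without reference to $n$, and then only a few sample sizes can be bad.

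There are several limitations. We have not tried to optimize the constant $C$, so the bounds should not be used to certify a particular finite sample. The set $E$ depends on $\theta_0$. Mechanisms that choose later queries from earlier answers, or that publish only the minimizer of a noisy objective, are generally not updatable. Example \ref{ex:round} shows that they require some further hypothesis. Finally, our results concern the exact posterior, and they do not address the cost of sampling from it.

\begin{thebibliography}{99}
\bibitem[Asiaee and Pal(2026)]{asiaee2026} Asiaee, A. and Pal, S. (2026). Noise-calibrated inference from differentially private sufficient statistics in exponential families. arXiv:2603.02010.
\bibitem[Awan et~al.(2024)]{awan2024} Awan, J., Barrientos, A.~F., and Ju, N. (2024). Statistical inference for privatized data with unknown sample size. arXiv:2406.06231.
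\bibitem[Awan et~al.(2026)]{awan2026} Awan, J., Chen, X., and Molinari, R. (2026). Large-sample Bayesian approximations for privatized data. arXiv:2604.24817.
\bibitem[Axelrod et~al.(2024)]{axelrod2024} Axelrod, B., Garg, S., Han, Y., Sharan, V., and Valiant, G. (2024). On the statistical complexity of sample amplification. \emph{Ann. Statist.}, 52.
\bibitem[Bernstein and Sheldon(2018)]{bernstein2018} Bernstein, G. and Sheldon, D. (2018). Differentially private Bayesian inference for exponential families. \emph{NeurIPS}.
\bibitem[Cella and Hector(2026)]{cella2026} Cella, L. and Hector, E.~C. (2026). Prior- and likelihood-free probabilistic inference with finite-sample calibration guarantees. arXiv:2603.14752.
\bibitem[Clarke and Ghosh(1995)]{clarke1995} Clarke, B. and Ghosh, J.~K. (1995). Posterior convergence given the mean. \emph{Ann. Statist.}, 23.
\bibitem[Cook et~al.(2006)]{cook2006} Cook, S.~R., Gelman, A., and Rubin, D.~B. (2006). Validation of software for Bayesian models using posterior quantiles. \emph{J. Comput. Graph. Statist.}, 15.
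\bibitem[Devroye and Lugosi(2001)]{devroye2001} Devroye, L. and Lugosi, G. (2001). \emph{Combinatorial Methods in Density Estimation}. Springer.
\bibitem[Dwork et~al.(2006)]{dwork2006} Dwork, C., McSherry, F., Nissim, K., and Smith, A. (2006). Calibrating noise to sensitivity in private data analysis. \emph{TCC}.
\bibitem[Frazier et~al.(2018)]{frazier2018} Frazier, D.~T., Martin, G.~M., Robert, C.~P., and Rousseau, J. (2018). Asymptotic properties of approximate Bayesian computation. \emph{Biometrika}, 105.
\bibitem[Hora and Buehler(1966)]{hora1966} Hora, R.~B. and Buehler, R.~J. (1966). Fiducial theory and invariant estimation. \emph{Ann. Math. Statist.}, 37.
\bibitem[Ju et~al.(2022)]{ju2022} Ju, N., Awan, J., Gong, R., and Rao, V. (2022). Data augmentation MCMC for Bayesian inference from privatized data. \emph{NeurIPS}.
\bibitem[Kifer and Machanavajjhala(2011)]{kifer2011} Kifer, D. and Machanavajjhala, A. (2011). No free lunch in data privacy. \emph{SIGMOD}.
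\bibitem[Kleijn(2021)]{kleijn2021} Kleijn, B.~J.~K. (2021). Frequentist validity of Bayesian limits. \emph{Ann. Statist.}, 49.
\bibitem[Le~Cam(1973)]{lecam1973} Le~Cam, L. (1973). Sur les contraintes impos\'ees par les passages \`a la limite usuels en statistique. \emph{Bull. Inst. Internat. Statist.}, 45.
\bibitem[Le~Cam and Yang(1988)]{lecam1988} Le~Cam, L. and Yang, G.~L. (1988). On the preservation of local asymptotic normality under information loss. \emph{Ann. Statist.}, 16.
\bibitem[Marczewski and Steinhaus(1958)]{marczewski1958} Marczewski, E. and Steinhaus, H. (1958). On a certain distance of sets and the corresponding distance of functions. \emph{Colloq. Math.}, 6.
\bibitem[Montanari(2008)]{montanari2008} Montanari, A. (2008). Estimating random variables from random sparse observations. \emph{Eur. Trans. Telecommun.}, 19.
\bibitem[Pitman(1997)]{pitman1997} Pitman, J. (1997). Probabilistic bounds on the coefficients of polynomials with only real zeros. \emph{J. Combin. Theory Ser. A}, 77.
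\bibitem[Schwartz(1965)]{schwartz1965} Schwartz, L. (1965). On Bayes procedures. \emph{Z. Wahrsch. Verw. Gebiete}, 4.
\bibitem[Williams and McSherry(2010)]{williams2010} Williams, O. and McSherry, F. (2010). Probabilistic inference and differential privacy. \emph{NeurIPS}.
\bibitem[Wong and Shen(1995)]{wong1995} Wong, W.~H. and Shen, X. (1995). Probability inequalities for likelihood ratios and convergence rates of sieve MLEs. \emph{Ann. Statist.}, 23.
\end{thebibliography}

\appendix
\section{Proofs and technical lemmas}
Unless stated otherwise, $C$ is an absolute constant that may change from line to line.

\subsection{Technical lemmas}
The metric $\rho$ is unchanged when both arguments are translated or rescaled in the same way. It also satisfies $\rho(g,cg)=|1-c|/(1\vee c)$ and $\rho(g,g1_A)=\int_{A^c}\bar g$.

\begin{lem}\label{lem:rho}
\begin{enumerate}
\setlength\itemsep{0em}
\item $\TV(\bar g,\bar h)\le\rho(g,h)$, and $\int(\bar g\wedge\bar h)\frac{|g-h|}{g\vee h}\le2\rho(g,h)$.
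\item If $F$ is $1$-Lipschitz with values in $[0,1]$, then $F^*(g)=\int F(g^u)\bar g(u)\,du$ is $4$-Lipschitz, and is unchanged by translating or rescaling $g$.
\end{enumerate}
\end{lem}
\begin{proof}
1. We have $\int\bar g\wedge\bar h\ge\int(g\wedge h)/\int(g\vee h)=1-\rho(g,h)$. Also $\bar g\wedge\bar h\le(g\vee h)/\max\{\int g,\int h\}\le2(g\vee h)/\int(g\vee h)$, which gives the second claim.

2. Invariance follows from the definition. Splitting off the common part of $\bar g$ and $\bar h$ gives
\[|F^*(g)-F^*(h)|\le\TV(\bar g,\bar h)+\int(\bar g\wedge\bar h)(u)\,\rho(g^u,h^u)\,du.\]
By the triangle inequality through $h(u+\cdot)/g(u)$, we have $\rho(g^u,h^u)\le\rho(g,h)+|g(u)-h(u)|/(g(u)\vee h(u))$. Now apply part 1.
\end{proof}

For $\eta\le1$, write $Q\approx_\eta Q'$ if $Q(A)\le e^\eta Q'(A)+CN\zeta$ and $Q'(A)\le e^\eta Q(A)+CN\zeta$ for all events $A$. This relation is preserved by Markov kernels. Chaining a bounded number of such relations adds the values of $\eta$ and changes only $C$. Note that $\log(1/\zeta)\le10\kappa^2$.

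\begin{lem}\label{lem:product}
Suppose that $|\log(dP/dP')|\le b$ and $k\le3N$. Then $P^kM\approx_\eta P'^kM$ with $\eta=C\kappa^2(\Lambda b+N^{-1/2})$, provided that $\eta\le1$.
\end{lem}
\begin{proof}
First let $\Lambda=\sqrt N$. Under $P^k$, the log likelihood ratio is a sum of $k$ independent terms in $[-b,b]$, each with mean at most $b(e^b-1)\le2b^2$. By Hoeffding's inequality, it exceeds $2kb^2+b\sqrt{2k\log(1/\zeta)}\le\eta$ with probability at most $\zeta$. The same holds with $P$ and $P'$ exchanged.

Now let $\Lambda=N\ep$. Since $\TV(P,P')\le b$, we can couple the two samples so that the number of differing records is dominated by a Binomial$(k,b)$ variable. By a Chernoff bound, it exceeds $j=\min\{k,\lceil6Nb+\log(1/\zeta)\rceil\}$ with probability at most $\zeta$. Applying the DP inequality $j$ times gives a factor $e^{j\ep}$ and an additive term $je^{j\ep}\zeta$. Finally, $j\ep\le6\Lambda b+11\kappa^2N^{-1/2}\le\eta$ and $j\le3N$.
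\end{proof}

The next lemma uses Platonov's local limit theorem \citep[see][]{pitman1997}: if $B$ is a sum of independent Bernoulli variables with mean $\mu$ and variance $\sigma^2>0$, then for all integers $t$,
\begin{equation}\label{eq:llt}
\left|P(B=t)-\sigma^{-1}\phi\{(t-\mu)/\sigma\}\right|\le C\sigma^{-2},
\end{equation}
where $\phi$ is the standard normal density.

\begin{lem}\label{lem:shuffle}
Let $M$ be invariant to the order of the records, and let $1/3\le dP'/dP\le3$. Let $k\ge N/2$ and $t\ge1$ with $k+t\le3N$, and put $P''=(kP+tP')/(k+t)$. Then $(P^k\otimes P'^t)M\approx_\eta P''^{\,k+t}M$ with $\eta=C(\kappa^2t/N+\kappa N^{-1/2}+t^{-1/2})$, provided that $\eta\le1$.
\end{lem}
\begin{proof}
Generate $X\sim P''^{\,k+t}$ by drawing each record from $P'$ with probability $\omega=t/(k+t)$, and from $P$ otherwise. Let $B$ be the number drawn from $P'$. Given $B=t$, the output has distribution $(P^k\otimes P'^t)M$, and the distribution of $X$ has density $P(B=t\mid X)/P(B=t)$ with respect to $P''^{\,k+t}$.

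Given $X$, the variable $B$ is a sum of independent Bernoulli variables with means $\omega_i=\omega\,(dP'/dP'')(X_i)\in[0,3\omega]$, and $\EE\omega_i=\omega$. By Hoeffding's inequality, $\mu=\sum_i\omega_i$ satisfies $|\mu-t|\le7\kappa\omega\sqrt{k+t}$ outside an event of probability $2\zeta$. The conditional variance $\sigma^2$ lies in $[(1-3\omega)\mu,\mu]$. Outside that event, therefore,
\[\sigma^2/t=1+O(\omega+\kappa N^{-1/2}),\qquad(t-\mu)^2/\sigma^2=O(\kappa^2\omega).\]
By \eqref{eq:llt}, both $\sqrt t\,P(B=t\mid X)$ and $\sqrt t\,P(B=t)$ equal $\phi(0)\{1+O(\kappa^2\omega+\kappa N^{-1/2}+t^{-1/2})\}$. So the density lies in $[e^{-\eta},e^\eta]$. Given $B=t$, the excluded event has probability at most $2\zeta/P(B=t)\le CN\zeta$.
\end{proof}

For the last two lemmas, fix a window $U=U_{2R}$ with $N^{-2}\le R\le1/8$, and write $\av{\cdot}$ for the average over $U$. Put $K=4p\log N$ and $\alpha=1-1/K\ge1/2$. An \emph{experiment} is a family $(Q_u)_{u\in U}$ with jointly measurable densities $q_u$. Its \emph{likelihood process} is $L(u)=q_u(S)/q_0(S)$, where $S\sim Q_0$, extended by zero outside $U$. We call the experiment \emph{spread} if $\sup L\le e^K\av L$ almost surely. In that case $\av L\ge e^{-K}$, because $L(0)=1$, and
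\begin{equation}\label{eq:spread}
L(u)^\alpha\ge\frac{L(u)}{e\av L^{1-\alpha}},\qquad e^{-1}\av L^\alpha\le\av{L^\alpha}\le\av L^\alpha.
\end{equation}
Hence $\log\av{L^\alpha}\ge-K$. Also $\EE\av{L^\alpha}\le1$, since $\EE L(u)\le1$. So the \emph{potential}
\[V=\EE\log\av{L^\alpha}\]
of a spread experiment lies in $[-K,0]$. The next lemma says that losing information raises the potential, and that a small rise leaves the whole likelihood process almost unchanged.

\begin{lem}\label{lem:garble}
Let $(Q_u)$ and $(Q'_u)$ be spread experiments, where $Q'_u=Q_uT$ for a single Markov kernel $T$. Then $W(L,L')^2\le4eK(V'-V)$.
\end{lem}
\begin{proof}
Let $S\sim Q_0$ and $S'\sim T(\cdot\mid S)$. For an event $A\subset\{q_0'>0\}$, we have $\EE[L(u)1_A(S')]\le Q'_u(A)=\EE[L'(u)1_A(S')]$. Hence $\EE[L(u)\mid S']\le L'(u)$. In particular $L(u)=0$ almost surely on $\{L'(u)=0\}$. Put $x=L/L'$ where $L'>0$, and $x=1$ elsewhere. Since $\log y\le y-1$,
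\[V'-V=-\EE\log\frac{\av{L^\alpha}}{\av{L'^\alpha}}\ge\EE\frac{\av{L'^\alpha(1-x^\alpha)}}{\av{L'^\alpha}}.\]
The weighted AM--GM inequality gives $x^\alpha\le(2\alpha-1)x+2(1-\alpha)\sqrt x$, that is,
\[1-x^\alpha\ge(1-\sqrt x)^2/K+\alpha(1-x).\]
The last term has nonnegative conditional mean given $S'$. Moreover $L'^\alpha/\av{L'^\alpha}\ge L'/(e\av{L'})$ by \eqref{eq:spread}. Therefore
\[V'-V\ge\frac1{eK}\,\EE\frac{\av{(\sqrt L-\sqrt{L'})^2}}{\av{L'}}.\]
By Cauchy--Schwarz, $\av{|L-L'|}^2\le4\av{(\sqrt L-\sqrt{L'})^2}\av{L\vee L'}$. So the ratio in the last display is at least $\rho(L,L')^2/4$, and $W(L,L')^2\le\EE\rho(L,L')^2$ completes the proof.
\end{proof}

\begin{lem}\label{lem:perturb}
Suppose that $Q_u\approx_\eta Q'_u$ for all $u\in U$, where $1/N\le\eta\le1$. If the first experiment is spread and $\av{L'}>0$ almost surely, then $W(L,L')\le C\eta$. If both are spread, then also $|V-V'|\le CK\sqrt\eta$.
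\end{lem}
\begin{proof}
Put $e_u=(q_u-e^\eta q_u')_++(q'_u-e^\eta q_u)_+$. Then $\int e_u\le CN\zeta$ and $|q_u-q'_u|\le(e^\eta-1)q_u+e_u$. In particular $\int|q_0-q_0'|\le C\eta$, so we can couple $S\sim Q_0$ and $S'\sim Q'_0$ to agree except with probability $C\eta$. When they agree, the triangle inequality through $u\mapsto q'_u(S)/q_0(S)$ and the bound $\av L\ge e^{-K}$ give
\[\rho(L,L')\le e^\eta-1+e^K\frac{\av{e_\cdot(S)}}{q_0(S)}+\frac{|q_0(S)-q'_0(S)|}{q_0(S)}.\]
Since $e^KN\zeta\le N^{-5}$, we obtain $\EE\rho(L,L')\le C\eta$.

Now suppose that both experiments are spread, and write $\rho=\rho(L,L')$. We have
\[|\av{L^\alpha}-\av{L'^\alpha}|\le\av{|L-L'|}^\alpha=\rho^\alpha\av{L\vee L'}^\alpha\le2e\sqrt\rho\,\max\{\av{L^\alpha},\av{L'^\alpha}\},\]
where the last step uses \eqref{eq:spread}. On $\{\rho\le1/200\}$, the logarithms of $\av{L^\alpha}$ and $\av{L'^\alpha}$ thus differ by at most $4e\sqrt\rho$. The complementary event has probability at most $C\eta$. Each logarithm has second moment at most $K^2+2$, because it is at least $-K$ and its exponential has mean at most one. Cauchy--Schwarz finishes the proof.
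\end{proof}

\subsection{Main technical results}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Translate so that $\theta_0=0$. Let $\lambda=\kappa/\tau\ge4$, so that $K\le4\lambda^2$, and let $a$ be a large absolute constant. If $r^2\Lambda>\lambda^{-10a}$, we take $E$ to be all integers in $[N,2N]$, and \eqref{eq:count} is trivial. So we may assume
\[N^{-1/2}\le1/\Lambda\le r\le r^2\Lambda\le\lambda^{-10a}.\]
Define
\[R=\lambda^ar,\quad m=\lceil\lambda^{4a}Nr\rceil,\quad\ell=\lfloor\lambda^{-3a}N/(\Lambda r)\rfloor,\quad\eta=\lambda^{-a},\quad\xi=\lambda^{-a/4},\]
and let $U=U_{2R}$. Since $Nr\ge1$, these satisfy
\begin{equation}\label{eq:scales}
\begin{gathered}
m\ge\lambda^{4a},\qquad m\ge\lambda^{3a}NR,\qquad3m\le\ell\le\lambda^{-3a}N,\\
m/\ell\le4\lambda^{7a}r^2\Lambda,\qquad\Lambda R\ell/N\le\lambda^{-2a},\qquad\Lambda R^2\le\lambda^{-8a}.
\end{gathered}
\end{equation}

\medskip\noindent\emph{Step 1: A linear model.} Let $f^\circ_\theta$ be the density of $P_\theta$ conditioned on $\mathcal X_0$. The first and second partial derivatives of $\log P_\theta(\mathcal X_0)$ are bounded by $\kappa$ and $\kappa+\kappa^2$. So those of $\log f^\circ_\theta$ are bounded by $2\kappa$ and $2\kappa^2$. The score $\psi=\nabla\log f^\circ_0$ has mean zero under $f_0^\circ$ and $\ell_1$ norm at most $2\kappa^2$. For $|\theta|\le1/(4\kappa^2)$, let $\tilde P_\theta$ have density
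\[\tilde f_\theta=f_0^\circ\,(1+\theta^\top\psi).\]
The last factor lies in $[1/2,3/2]$, and Taylor's theorem gives
\begin{equation}\label{eq:lin}
|\log(\tilde f_\theta/\tilde f_{\theta'})|\le4\kappa^2|\theta-\theta'|,\qquad|\log(f^\circ_\theta/\tilde f_\theta)|\le5\kappa^4|\theta|^2.
\end{equation}
Put $\tilde Q_{k,\theta}=\tilde P_\theta^kM$. Conditioning $k\le3N$ records on $\mathcal X_0$ costs at most $3N\zeta$ in total variation. So Lemma \ref{lem:product} and \eqref{eq:scales} show that, for $a$ large,
\begin{equation}\label{eq:true}
Q_{k,\theta}\approx_\eta\tilde Q_{k,\theta}\qquad\text{for }k\le3N,\ |\theta|\le2R.
\end{equation}

Call $\gamma=(k,\theta)$ a \emph{center} if $N\le k\le5N/2$ and $|\theta|\le R$. Let $L_\gamma$ and $V(\gamma)$ be the likelihood process and the potential of the experiment $(\tilde Q_{\gamma+u})_{u\in U}$. This experiment is spread. Indeed, by \eqref{eq:lin},
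\[L_\gamma(j,z')\ge e^{-12\kappa^2N|z-z'|}L_\gamma(j,z)\ge e^{-N^2|z-z'|}L_\gamma(j,z).\]
Integrating over a cube of side $N^{-2}$ gives $\int L_\gamma\ge e^{-1}N^{-2p}\sup L_\gamma$. Since $U$ has measure at most $N$, we get $\sup L_\gamma\le eN^{2p+1}\av{L_\gamma}\le e^K\av{L_\gamma}$. The same argument applies if the database contains further independent records whose distribution does not depend on $u$.

\medskip\noindent\emph{Step 2: Translation by adding records.} We claim that if $\gamma=(k,\theta)$ and $\gamma'=(k+t,\theta+h)$ are centers with $m\le t\le\ell$, then
\begin{equation}\label{eq:shift}
W(L_\gamma,L_{\gamma'})^2\le8eK\{V(\gamma')-V(\gamma)+\xi/2\}.
\end{equation}
Put $v=kh/t$, so that $|v|\le5NR/m\le1/(4\kappa^2)$. Use the kernel in A1 to add $t$ independent records from $\tilde P_v$ to the release. This is a single Markov kernel, and for each $u=(j,z)\in U$ it maps $\tilde Q_{\gamma+u}$ to
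\[Q''_u=(\tilde P_{\theta+z}^{\,k+j}\otimes\tilde P_v^{\,t})M.\]
Because the model is linear, the average distribution of these $k+j+t$ records is exactly $\tilde P_{\theta''}$, where
\[\theta''=\frac{(k+j)(\theta+z)+kh}{k+j+t}=\theta+z+h-\frac{t(\theta+z)+(j+t)h}{k+j+t}.\]
We have $|j|\le2NR\le t$, $|\theta+z|\le3R$ and $|h|\le2R$, so the last fraction has norm at most $14R\ell/N$. Apply Lemma \ref{lem:shuffle}, and then Lemma \ref{lem:product} with \eqref{eq:lin}. They show that $Q_u''$ and $\tilde Q_{\gamma'+u}$ are close with parameter
\[C\kappa^4\left(\Lambda R\ell/N+\ell/N+m^{-1/2}+N^{-1/2}\right)\le C\kappa^4\lambda^{-2a}\le\eta.\]
The experiment $(Q''_u)$ is spread by Step 1. Lemma \ref{lem:garble} gives $W(L_\gamma,L'')^2\le4eK\{V''-V(\gamma)\}$. Lemma \ref{lem:perturb} gives $W(L'',L_{\gamma'})\le C\eta$ and $|V''-V(\gamma')|\le CK\sqrt\eta$. Together these give
\[W(L_\gamma,L_{\gamma'})^2\le8eK\{V(\gamma')-V(\gamma)\}+CK^2\sqrt\eta,\]
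which implies \eqref{eq:shift} for $a$ large. In particular, $V(\gamma')\ge V(\gamma)-\xi/2$.

\medskip\noindent\emph{Step 3: The exceptional set.} Let
\[E=\{n\in[N,2N]\cap\ZZ:\ V(n+4m,0)-V(n,0)>\xi\}.\]
First let $I$ consist of at most $\ell$ consecutive integers. Choose $n_1<\cdots<n_J$ greedily from $E\cap I$ subject to $n_{i+1}\ge n_i+5m$, so that $|E\cap I|\le5mJ$. The potential rises by more than $\xi$ from $(n_i,0)$ to $(n_i+4m,0)$. By Step 2, it falls by at most $\xi/2$ from there to $(n_{i+1},0)$. Since it takes values in $[-K,0]$, we get $J\le2K/\xi$. Splitting a general $I$ into such pieces gives $|E\cap I|\le(1+|I|/\ell)\,10mK/\xi$. By \eqref{eq:scales}, this proves \eqref{eq:count}.

Now fix $n\notin E$, and recall that $\gamma_0=(n,0)$. Put $B=(n+2m,0)+U_R$. For each $\gamma\in B$, Step 2 applies both to the pair $\gamma_0,\gamma$ and to the pair $\gamma,(n+4m,0)$, since in each case $t\in[m,3m]$. The second pair gives $V(\gamma)\le V(n+4m,0)+\xi/2\le V(\gamma_0)+3\xi/2$. The first pair then gives
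\begin{equation}\label{eq:invariance}
W(L_{\gamma_0},L_\gamma)\le\omega_1:=\sqrt{16eK\xi}\qquad\text{for all }\gamma\in B.
\end{equation}

\medskip\noindent\emph{Step 4: Comparison with a Bayesian model.} Draw $\Gamma$ uniformly from $B$, draw $S\sim\tilde Q_\Gamma$, and let $G(\gamma)=\tilde q_\gamma(S)1_B(\gamma)$. Given $S$, the variable $\Gamma$ has density $\bar G$. So for $F$ as in Lemma \ref{lem:rho},
\begin{equation}\label{eq:bayes}
\EE F(G^\Gamma)=\EE F^*(G)=\EE F^*(G^\Gamma).
\end{equation}
Let $H(g)=\int_{U_r^c}\bar g$, which is $1$-Lipschitz by Lemma \ref{lem:rho}. Since $B-\Gamma\subset U$, we have $G^\Gamma=L_\Gamma1_{B-\Gamma}$. Hence $\rho(L_\Gamma,G^\Gamma)\le H(L_\Gamma)$ whenever $\Gamma+U_r\subset B$, and this fails with probability at most $(p+2)r/R$. Using \eqref{eq:invariance} twice,
\begin{equation}\label{eq:step4}
W(L_{\gamma_0},G^\Gamma)\le\omega_1+\EE H(L_\Gamma)+(p+2)\lambda^{-a}\le2\omega_1+\EE H(L_{\gamma_0})+(p+2)\lambda^{-a}.
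\end{equation}

\medskip\noindent\emph{Step 5: Return to the actual posterior.} Write $\beta=\beta_n(r)=\EE H(\pi^{\gamma_0})$. Restricting $\pi^{\gamma_0}$ to $U$ moves it by at most $\beta$ in expected $\rho$ distance. By A3, removing the prior factor $w(\gamma_0+u)/w(\gamma_0)$ moves it by at most a further $2\kappa R$. What remains is the likelihood process of $(Q_{\gamma_0+u})_{u\in U}$, which has positive integral because $f_\theta>0$ on $\Theta_0$. By \eqref{eq:true} and Lemma \ref{lem:perturb},
\[W(\pi^{\gamma_0},L_{\gamma_0})\le\beta+\omega_2,\qquad\omega_2:=2\kappa R+C\eta.\]
In particular $\EE H(L_{\gamma_0})\le2\beta+\omega_2$. Combining this with \eqref{eq:step4}, and taking $a$ large,
\begin{equation}\label{eq:key}
W(\pi^{\gamma_0},G^\Gamma)\le3\beta+2\omega_1+2\omega_2+(p+2)\lambda^{-a}\le3\beta+\tau/5.
\end{equation}
Finally, $\EE F(\pi^{\gamma^*})=\EE F^*(\pi)=\EE F^*(\pi^{\gamma_0})$. The functional $F-F^*$ is $5$-Lipschitz, and it has mean zero at $G^\Gamma$ by \eqref{eq:bayes}. So
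\[|\EE F(\pi^{\gamma_0})-\EE F(\pi^{\gamma^*})|=|\EE(F-F^*)(\pi^{\gamma_0})|\le5\,W(\pi^{\gamma_0},G^\Gamma)\le\tau+15\beta.\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:coverage}]
1. Let $F(g)$ be the mass that $\bar g$ gives to $\{(j,z):v^\top z\le0\}$, which is $1$-Lipschitz. Then $F(\pi^{\gamma_0})$ is the posterior cdf of $v^\top\theta$ at $v^\top\theta_0$, while $F(\pi^{\gamma^*})$ is exactly uniform on $[0,1]$. Approximate the indicator of a half-line by a linear ramp of width $x$. This shows that the cdfs of the two variables differ by at most $x/2+\Cal_n/x$. Take $x=\sqrt{2\Cal_n}$, and apply the bound at $\alpha/2$ and $1-\alpha/2$.

2. For any event $A$, the probability that the $\RR^p$ components of $J$ independent draws from $\bar g$ lie in $A$ is a $J$-Lipschitz functional of $g$.

3. Let $\chi$ equal $1$ on $[-\infty,0]$ and $0$ on $[y,\infty)$, and be linear in between. Put $F(g)=\int\bar g\,\chi(\log g)$. Pointwise, $|\chi(\log g)-\chi(\log h)|\le(2/y)|g-h|/(g\vee h)$. So $F$ is $(5/y)$-Lipschitz by Lemma \ref{lem:rho}. Also
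\[\Pi\{\pi\le\pi(\gamma)\}\le F(\pi^\gamma)\le\Pi\{\pi<e^y\pi(\gamma)\}.\]
The left inequality gives $P(F(\pi^{\gamma^*})\le x)\le x$ for all $x\ge0$. The right one shows that $F(\pi^{\gamma_0})\le\alpha$ whenever the region misses $\gamma_0$. A ramp of width $x$ bounds the probability of this by $\alpha+x+5\Cal_n/(xy)$, and we optimize over $x$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:minimax}]
Let $F_0(g)$ be the infimum, over $z_0\in\RR^p$, of the mass that $\bar g$ gives to $\{(j,z):|z-z_0|>x\}$. It is $1$-Lipschitz, and is unchanged by translation and rescaling. Since $\hat\theta_J$ is translation equivariant, Corollary \ref{cor:coverage} gives
\[P(|\hat\theta_J-\theta_0|>x)\le P(|\hat\theta_J-\theta^*|>x)+J\,\Cal_n.\]
Boxes in $\RR^p$ have VC dimension $2p$. So the empirical distribution of $J$ draws has expected uniform error at most $C\sqrt{p/J}$ over boxes \citep[Chapters 3 and 4]{devroye2001}. Hence $P(|\hat\theta_J-\theta^*|>x)\le\EE F_0(\pi^{\gamma_0})+C\sqrt{p/J}$. By \eqref{eq:key}, $\EE F_0(\pi^{\gamma_0})\le\EE F_0(G^\Gamma)+3\beta+\tau/5$. Now $\EE F_0(G^\Gamma)$ is the Bayes risk in the model of Step 4, so it is at most $\sup_{\gamma\in B}\tilde Q_\gamma(|\tilde\theta-\theta|>x)$. By \eqref{eq:true}, replacing $\tilde Q_\gamma$ with $Q_\gamma$ costs at most $C\eta\le\tau/2$. Finally, $B\subset\gamma_0+U_{\lambda^Cr}$.
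\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sums}]
In this proof, $C$ and $c'>0$ may depend on the fixed quantities, but not on $N$, $n$ or $A\ge1$. Write $r=r_N$, and call $\gamma$ \emph{far} if $\|\gamma-\gamma_0\|>r$. Let
\[\mathcal A=\{|\ndp-n|\le cNr/16,\ |s_1-n\mu(\theta_0)|\le cNr/16\}.\]
By Hoeffding's inequality and the noise tails, $Q_{\gamma_0}(\mathcal A)\to1$. Next consider $k$ records from any distribution $P$, under which $t$ has mean $\mu_P$.
\begin{itemize}
\setlength\itemsep{0em}
\item If $|k-n|>cNr/8$, then $\mathcal A$ forces $|Z_0|\ge|k-n|/2$. So $P^kM(\mathcal A)\le e_k:=2e^{-|k-n|/(2b)}$.
\item If $|k-n|\le cNr/8$ and $|\mu_P-\mu(\theta_0)|\ge cr/2$, then $|k\mu_P-n\mu(\theta_0)|\ge3cNr/8$. So $\mathcal A$ forces $|s_1-k\mu_P|\ge5cNr/16$, and $P^kM(\mathcal A)\le e_k:=CN^{-c'A}$.
\end{itemize}
Since $b\le N$ and $Nr/b\ge A\log N$, we have $\sum_k(k+N)^pe_k\le CN^{p+1-c'A}$. By A4, every far $(k,\theta)$ either falls under the first case or has $|\mu(\theta)-\mu(\theta_0)|\ge cr$.

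1. It follows that
\[\EE\left[1_{\mathcal A}\int_{\rm far}w(\gamma)\frac{q_\gamma(s)}{q_{\gamma_0}(s)}\,d\gamma\right]\le\sum_ke_k\le CN^{p+1-c'A}.\]
For $|\theta-\theta_0|\le N^{-2}$, A2 gives
\[\EE\left(1-\frac{q_{n,\theta}(s)}{q_{\gamma_0}(s)}\right)_+=\TV(Q_{n,\theta},Q_{\gamma_0})\le2N(\zeta+\kappa^2N^{-2})\to0.\]
Average over these $\theta$ and use Markov's inequality. With probability tending to one, $\int w(\gamma)q_\gamma(s)/q_{\gamma_0}(s)\,d\gamma\ge c'N^{-2p}$. For $A$ large, the posterior mass of the far set therefore tends to zero in probability, and hence in mean.

2. For each $k$, cover $\{\theta:(k,\theta)\text{ is far}\}$ by at most $C(k+N)^p$ balls of radius $h=1/(k+N)$ centered in that set. For the ball centered at $\theta$, normalize the envelope $\sup_{\theta'}f_{\theta'}$ to a probability distribution $P$. Then $\TV(P,P_\theta)\le C'h$, so $|\mu_P-\mu(\theta)|\le cr/2$ for large $N$. The supremum of $q_{k,\theta'}$ over the ball is at most $(1+C'h)^k\le e^{C'}$ times the density of $P^kM$. Hence
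\[\EE\left[1_{\mathcal A}\sum_k\ \sup_{\theta:(k,\theta)\text{ far}}\frac{q_{k,\theta}(s)}{q_{\gamma_0}(s)}\right]\le C\sum_k(k+N)^pe_k\to0.\]
So with probability tending to one, $\sup_{|\theta-\theta_0|>r}\sum_kq_{k,\theta}(s)<q_{\gamma_0}(s)\le\sum_kq_{k,\theta_0}(s)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sums}]
Part 1 follows from Theorems \ref{thm:main} and \ref{thm:sums} with $\tau=1/\log N$. For part 2, put $\omega_0=r(\log N)^D$, so that $\omega_0\to0$ and $n_0\omega_0\to\infty$. Given $n$, the retained records are i.i.d.\ from $P_{\theta_0}$. With probability tending to one, $n\in[n_0(1-2\omega_0),n_0]\subset[N,2N]$. For every $j$,
\[P(n=n_0-j)\le\frac1{\omega_0}\int_0^1\binom{n_0}j\omega^j(1-\omega)^{n_0-j}\,d\omega=\frac1{(n_0+1)\omega_0}.\]
So \eqref{eq:count} gives $P(n\in E_N)\le o(1)+(\log N)^{O(1)}(r/\omega_0+r^2\Lambda)$, where the exponent does not depend on $D$. This tends to zero for $D$ large.
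\end{proof}

\section{Derivations for the counterexamples}\label{s:examples}

\noindent{\bf Example \ref{ex:threshold}: }When a record $y$ is added, the first statistic is updated by $s\mapsto\min\{s+y,c_N\}$. Contraction follows from Theorem \ref{thm:sums}, applied to the second statistic. Let $2c_N\le n\le2c_N+\sqrt N$. By the symmetry of $Y+Z$ about $n/2$, the first statistic equals $c_N$ with probability at least $1/2$. We work on this event.

Under the flat prior, $Y$ is uniform on $\{0,\ldots,n\}$. Its posterior is thus proportional to $P(Z\ge c_N-j)$ times the Laplace likelihood, whose logarithm is $(\sigma\sqrt N)^{-1}$-Lipschitz in $j$. Comparing with the values $c_N\le j\le c_N+\sigma\sqrt N$ gives, for $\sigma\ge1$ and $N$ large,
\[\Pi(Y=j)\le\frac{2e}{\sigma\sqrt N}\,P(Z\ge c_N-j)\,e^{|j-c_N|/\sqrt N}.\]
Given $Y=j$, the parameter is Beta$(j+1,n-j+1)$. By Hoeffding's inequality, it is at most $1/2$ with probability at most $\exp\{-2(j-n/2)_+^2/(n+1)\}$. Summing over $j$ gives $\Pi(\theta\le1/2)\le C/\sigma$. For $\sigma$ large this is below $0.025$, so the interval misses $\theta_0$.

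\medskip\noindent{\bf Example \ref{ex:round}: }The noisy mean is within $O_p(N^{-1/2})=o_p(h)$ of $\theta$, so the output is $0$ with probability tending to one. Consider the likelihood of this output as a function of $(\theta-1/2)/h$. By Hoeffding's inequality and the Laplace tail, it converges in $L^1$ to the indicator of $(-0.01,0.99)$. Hence the posterior contracts at rate $h$, and $\Pi(\theta\le\theta_0)\to0.01<0.025$.

\medskip\noindent{\bf Example \ref{ex:rate}: }Contraction follows from Theorem \ref{thm:sums}. Put $\vartheta=\theta_2+\theta_1^2$. The change of variables has Jacobian one, so $\theta_1$ and $\vartheta$ are independent and uniform on $(-1/2,1/2)$ under the prior. They are also independent under the posterior. Theorem \ref{thm:sums}, applied to $Y_2+Z''$ alone, gives $\Pi(|\vartheta|\le N^{-1/2}\log N)\to1$ in probability.

Changing one record changes the density of $Y_1+bZ'$ by a factor of at most $e^{1/b}$. So the log likelihood of $\theta_1$ is Lipschitz with constant $n(e^{1/b}-1)\le4N/b$, and the posterior density of $\theta_1$ is at most $CN/b$. Therefore
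\[\Pi(\theta_1^2\le N^{-1/2}\log N)\le C/\sqrt{\log N}.\]
It follows that $\Pi(\theta_2<0)\to1$ in probability, and the interval for $\theta_2$ misses zero.

\end{document}
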